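\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{rem}[subsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathcal A}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\NN}{{\mathsf N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\kk}{{\Bbbk}}
\newcommand{\bone}{{\mathbf 1}}
\newcommand{\bt}{{\mathbf t}}
\newcommand{\bl}{{\boldsymbol{\lambda}}}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[Tangent Cones in Positive Characteristic]
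{On the Tangent Cone Theorem for Arrangements in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 32S22; Secondary 20F36, 55N25}
\keywords{discriminantal arrangement, local system, Orlik-Solomon algebra, tangent cone}

\begin{abstract}
Over $\C$, the resonant varieties of an arrangement are the tangent cones of its cohomology support loci. We study the primes $p$ for which this persists in characteristic $p$. For arrangements defined over $\Q$, and weight vectors with at most $s+1$ nonzero entries, it holds in every degree and depth unless $p$ divides the determinant of a nonsingular $s\times s$ matrix of zeros and ones. For each such prime, it fails for the braid arrangement on $s+2$ strands. When $p>k+1$, we compute the tangent cones in degree $k$ from the intersection lattice, whether or not they agree with the resonant varieties.
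\end{abstract}

\maketitle

\section*{Introduction}

Consider a complex affine arrangement $\A=\{H_1,\dots,H_N\}$ with complement $M$, and fix an algebraically closed field $\kk$. The points $\bt\in(\kk^*)^N$ parametrize the rank one local systems $\LL_\bt$ on $M$. The points $\bl\in\kk^N$ parametrize the elements $\omega_\bl$ of degree one in the Orlik-Solomon algebra $A=H^*(M;\kk)$, and multiplication by $\omega_\bl$ is a differential $\mu(\bl)$ on $A$. The cohomology support loci and the resonant varieties are
\[
\Sigma^k_m=\{\bt\mid \dim H^k(M;\LL_\bt)\ge m\},\qquad
\RR^m_k=\{\bl\mid \dim H^k(A,\mu(\bl))\ge m\}.
\]

For discriminantal arrangements and $\kk=\C$, Cohen \cite[Theorems 3.1 and 4.1]{C} identified $(A,\mu(\bl))$ with the linear part of a complex computing $H^*(M;\LL_\bt)$, and obtained the tangent cone theorem
\begin{equation}\tag{$*$}\label{eq:TC}
\TC_\bone(\Sigma^k_m)=\RR^m_k .
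\end{equation}
Cohen and Orlik \cite{CO} extended both results to all arrangements. Libgober \cite{L} proved the inclusion $\subseteq$ for all finite complexes. Over $\C$, equality is now understood as a consequence of formality, see Dimca and Papadima \cite{DP2} and Budur and Wang \cite{BW}.

The linear approximation is valid over any field, as shown by Papadima and Suciu \cite{PS}. The equality \eqref{eq:TC} is not. Matei and Suciu found a counterexample in degree one, see \cite{MS,Su}, and Falk \cite{F} found a resonant variety with a nonlinear component in characteristic three. For a given arrangement, reduction of the complex theorem modulo $p$ yields \eqref{eq:TC} for almost all $p$, but does not say which primes must be excluded.

Let $\PP(s)$ be the set of primes which divide the determinant of some nonsingular $s\times s$ integer matrix with entries in $\{0,1\}$. These finite sets increase with $s$, and
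\[
\PP(2)=\emptyset,\quad \PP(3)=\{2\},\quad \PP(4)=\{2,3\},\quad \PP(5)=\{2,3,5\}.
\]
Count $-\sum\lambda_i$, the weight at infinity, among the weights of $\bl$. Our main result, Theorem~\ref{thm:main}, is the following. {\em In characteristic $p$, the two sides of \eqref{eq:TC} contain the same vectors with at most $s+1$ nonzero weights, for all $k$ and $m$ and all arrangements defined over $\Q$, if and only if $p\notin\PP(s)$.} Neither the dimension nor the number of hyperplanes is restricted. In particular, \eqref{eq:TC} holds in full for any rational arrangement of $N$ hyperplanes when $p\notin\PP(N)$.

The counterexamples which make this sharp are braid arrangements. One might have hoped that for these, \eqref{eq:TC} would hold in every characteristic, or at least once $p$ exceeds the number $n$ of strands. In fact it fails for every prime up to a bound exponential in $n$. On the other hand, in a fixed degree $k$ it fails for only finitely many primes, however large $n$ is (Corollary~\ref{cor:discr}). We also supply a substitute for \eqref{eq:TC}. For a rational arrangement and any $p>k+1$, Theorem~\ref{thm:formula} computes $\TC_\bone(\Sigma^k_m)$ from the intersection lattice.

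The proof compares both sides of \eqref{eq:TC} with a third complex, and draws on several earlier ideas. Sublevel sets of a product of linear forms were used by Kohno and Pajitnov \cite{KP} to compute Novikov homology. The third complex is a form of the tropical cochain complex \cite{IKMZ,Z} of the Bergman fan relative to a half-space, a situation studied by Adiprasito and Bj\"orner \cite{AB}. Galois weights with torsion coefficients were applied to arrangements by Cirici and Horel \cite{CH}.

Section~\ref{sec:arcs} treats local systems along arcs and one-parameter subgroups. In section~\ref{sec:complex} we construct the third complex and make the two comparisons. The positive results are deduced in section~\ref{sec:cones}. Section~\ref{sec:discr} contains the counterexamples, and the bound in fixed degree for discriminantal arrangements.

\section{Families of Local Systems}\label{sec:arcs}

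From now on $\kk$ is algebraically closed of characteristic $p>0$. Let $H_0$ be the hyperplane at infinity, and let $f_0,\dots,f_N$ be homogeneous linear forms defining $H_0,\dots,H_N$. For $\bl$ in $\kk^N$ or $\Z^N$, put $\lambda_0=-\sum_{i\ge1}\lambda_i$, and put $\lambda_S=\sum_{i\in S}\lambda_i$ for $S\subseteq[0,N]$. The {\em support} of $\bl$ is $\{i\in[0,N]\mid\lambda_i\ne0\}$. Define $t_0$ and $t_S$ in the same way, multiplicatively. We abbreviate
\[
b^k(\bt)=\dim H^k(M;\LL_\bt),\qquad \beta^k(\bl)=\dim H^k(A,\mu(\bl)),
\]
where $\bt$ may have coordinates in any extension field of $\kk$. A map $g$ to $\C^*$ defines a class $[g]$ in $H^1(-;\kk)$. Thus $\omega_\bl=\sum\lambda_i[f_i/f_0]$. See \cite{OT} for the standard facts on Orlik-Solomon algebras used below.

\subsection{Arcs}
Let $\OO=\kk[[\tau]]$. An {\em arc} is a point $\bt\in(1+\tau\OO)^N$. It has {\em leading term} $\bl$ if $\bt\equiv\bone+\tau^c\bl \bmod \tau^{c+1}$ for some $c\ge1$. The tangent cone at $\bone$ of a closed subvariety of $(\kk^*)^N$ is the set of leading terms of the arcs lying in it. Note that the group $1+\tau\OO$ is torsion-free.

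The space $M$ has the homotopy type of a minimal CW-complex \cite{DP1,R}. By the linearization theorem of \cite{PS}, the equivariant cochain complex of its universal abelian cover has the form $(A^\bullet\otimes\kk[t_1^{\pm1},\dots,t_N^{\pm1}],\delta(\bt))$, where $\delta(\bone)=0$ and the derivative of $\delta$ at $\bone$ in the direction $\bl$ is $\mu(\bl)$. Specializing at an arc $\bt$ computes cohomology with coefficients in the rank one local system $\OO_\bt$ of $\OO$-modules.

\begin{lem}\label{lem:arc}
If the arc $\bt$ has leading term $\bl$, then $b^k(\bt)\le\beta^k(\bl)$. Hence $\TC_\bone(\Sigma^k_m)\subseteq\RR^m_k$. If $b^k(\bt)=\beta^k(\bl)$, then every $\alpha\in A^k$ with $\omega_\bl\alpha=0$ is the reduction modulo $\tau$ of a class in $H^k(M;\OO_\bt)$.
\end{lem}

\begin{proof}
We have $\delta(\bt)=\tau^c\delta'$, with $\delta'\equiv\mu(\bl)\bmod\tau$. The rank of a matrix over $\OO$ is at least that of its reduction, which gives the inequality. If equality holds, then $\delta'$ and $\mu(\bl)$ have the same rank in degree $k$. The nonzero elementary divisors of $\delta'$ in that degree are then units, so its kernel maps onto that of $\mu(\bl)$.
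\end{proof}

\subsection{One-Parameter Subgroups}
For $\nu\in\Z^N$, write $\xi^\nu=(\xi^{\nu_1},\dots,\xi^{\nu_N})$, and set
\[
f_\nu=\prod_{i=0}^N f_i^{\nu_i}:M\to\C^*,\qquad M_\epsilon=\{|f_\nu|<\epsilon\}\subseteq M.
\]
By \cite[Corollaire 5.1]{V}, the map $f_\nu$ is a topological fiber bundle, possibly with empty fiber, outside a finite subset of $\C^*$. So for small $\epsilon$ the inclusions among the $M_\epsilon$ are homotopy equivalences. The next lemma is a topological counterpart of Deligne's fiber functor for sheaves on the multiplicative group, see \cite{K}.

\begin{lem}\label{lem:rel}
Let $F\supseteq\kk$ be a field, let $\bt\in(F^*)^N$, and let $\epsilon$ be small. For all but finitely many $\xi\in F^*$, we have $b^k(\bt\,\xi^\nu)=\dim H^k(M,M_\epsilon;\LL_\bt)$.
\end{lem}

\begin{proof}
Choose a ray $\rho\subset\C^*$ from $0$ to $\infty$, and an open sector around $\rho$ which misses the finite set above. Let $\Omega$ be the union of this sector and the punctured disk of radius $\epsilon$. Then $M_\epsilon\hookrightarrow f_\nu^{-1}(\Omega)$ is a homotopy equivalence, so we may replace $M_\epsilon$ by $f_\nu^{-1}(\Omega)$ and excise $f_\nu^{-1}(\rho)$. The local system $\LL_{\xi^\nu}$ is pulled back by $f_\nu$, and $\C^*\setminus\rho$ is simply connected. Hence
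\[
H^*(M,M_\epsilon;\LL_{\bt\xi^\nu})\cong H^*(M,M_\epsilon;\LL_\bt)\quad\text{for every }\xi.
\]
Now $M_\epsilon$ fibers over a punctured disk, and the fiber has finite dimensional cohomology. Passing from $\bt$ to $\bt\xi^\nu$ multiplies the monodromy on this cohomology by $\xi$. By the Wang sequence, $H^*(M_\epsilon;\LL_{\bt\xi^\nu})=0$ for all but finitely many $\xi$.
\end{proof}

\section{A Complex of Orlik-Solomon Algebras}\label{sec:complex}

We now compute $H^*(M,M_\epsilon)$. To obtain bounds which depend only on the support of a weight vector, we compactify using only the hyperplanes in that support.

\subsection{The Toric Boundary}\label{subsec:toric}
Fix $J\subseteq[0,N]$ with $|J|=s+1\ge2$, and let $T=(\C^*)^J/\C^*$. Throughout this section, $\nu$, $\bl$ and $\bt$ have support in $J$, so they come from $H^1(T)$. In particular, $f_\nu$ comes from a character of $T$, which we denote by the same symbol.

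A proper nonempty subset $S\subset J$ defines a one-parameter subgroup $\gamma_S$ of $T$, scaling the coordinates in $S$. Let $Y\supset T$ be the permutohedral variety. This is the smooth projective toric variety whose cones are spanned by the sets $\{\gamma_S\mid S\in\sigma\}$, where $\sigma$ is a chain of such subsets. These chains form a triangulation of the $(s-1)$-sphere. Let $D_S$ be the boundary divisor belonging to $S$. Put $D_\sigma=\bigcap_{S\in\sigma}D_S$, with $D_\emptyset=Y$, and let $D_\sigma^\circ$ be its open orbit. Divisors which do not form a chain have empty intersection. The order of $f_\nu$ along $D_S$ is $\nu_S$. Call $S$ {\em positive} if $\nu_S>0$, and let $D_+$ be the union of the $D_S$ with $S$ positive.

Let $\pi=(f_i)_{i\in J}:M\to T\subset Y$. For a closed set $Z\subseteq Y$ and a rank one local system $\LL$ pulled back from $T$, set
\[
\NN^*(Z;\LL)=\varinjlim_{\Omega\supseteq Z}H^*(\pi^{-1}(\Omega);\LL)=\mathbb H^*(Z;R\pi_*\LL|_Z),
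\]
the limit being over open neighborhoods. Write $A_\sigma=\NN^*(D_\sigma;\kk)$. This is an algebra over $A_\emptyset=A$.

\begin{defn}\label{def:B}
Let $B^{q,a}(\nu)=\bigoplus_{\sigma}A^a_\sigma$, the sum over chains $\sigma$ of $q$ positive sets. Let $d:B^{q,a}(\nu)\to B^{q+1,a}(\nu)$ be the alternating sum of the restriction maps, and put
\[
h^k_J(\nu)=\sum_{q+a=k}\dim H^q(B^{\bullet,a}(\nu),d).
\]
\end{defn}

For the sake of induction, we note that these constructions apply to the complement $M$ of any projective arrangement, equipped with nonzero linear forms $f_i$, $i\in J$, whose kernels belong to the arrangement. The kernels need not be distinct. The hyperplanes which are not among these kernels will be called {\em unmarked}.

\subsection{The Case of No Unmarked Hyperplanes}\label{subsec:base}
Let $W\subseteq\C^J$ be the image of the linear map $(f_i)$, and let $\mathsf M$ be the matroid of the $f_i$. If no hyperplane is unmarked, $\pi$ is a trivial affine space bundle over $U=\mathbb P(W)\cap T$, so we may replace $M$ by $U$.

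We recall the structure of the closure $\overline U$ of $U$ in $Y$, see \cite{DCP,T,AK}. It is the maximal wonderful model of $U$. It is smooth and transverse to all orbits, so its boundary has normal crossings. It meets $D_\sigma$ exactly when $\sigma=\{S_1\subset\dots\subset S_q\}$ consists of flats of $\mathsf M$. In that case put $S_0=\emptyset$ and $S_{q+1}=J$, let $W_j$ be the projection to $\C^{S_j\setminus S_{j-1}}$ of $\{w\in W\mid w|_{S_{j-1}}=0\}$, and set
\[
U_\sigma=\mathbb P(W_1\oplus\dots\oplus W_{q+1})\cap T .
\]
This is an arrangement complement with matroid $\mathsf M_\sigma=\bigoplus_j(\mathsf M|S_j)/S_{j-1}$. It is stable under the torus $T_\sigma$ generated by the $\gamma_{S_j}$, and $\overline U\cap D^\circ_\sigma=U_\sigma/T_\sigma$.

Let $\iota:U\to\overline U$ be the inclusion. Since the boundary has normal crossings, the restriction of $R\iota_*\LL$ to $\overline U\cap D_\sigma$ is the derived direct image of its restriction to $\overline U\cap D_\sigma^\circ$. So $\NN^*(D_\sigma;\LL)$ is the cohomology of the part in $U$ of a tubular neighborhood of $\overline U\cap D_\sigma^\circ$. Work in the toric chart $\C^q\times D_\sigma^\circ$. By transversality, the projection to $\C^q$ trivializes this neighborhood. Its part in $U$ is therefore homotopy equivalent to $T_\sigma\times(\overline U\cap D^\circ_\sigma)=U_\sigma$, compatibly up to homotopy with the maps to $T$. Thus
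\begin{equation}\label{eq:initial}
\NN^*(D_\sigma;\LL)\cong H^*(U_\sigma;\LL),
\end{equation}
compatibly with $H^*(T)$. Here $U_\sigma=\emptyset$ if $\sigma$ contains a set which is not a flat.

\begin{rem}\label{rem:comb}
This applies to $\A$ itself when $J=[0,N]$. In that case we write $h^k(\nu)$ for $h^k_J(\nu)$. The complex $B(\nu)$ is then the sum, over chains $\sigma$ of positive flats, of the projective Orlik-Solomon algebras of the matroids $\mathsf M_\sigma$. The restriction maps are the natural surjections between these quotients of $H^*(T;\kk)$. So $h^k(\nu)$ is determined by the intersection lattice of $H_0,\dots,H_N$, the prime $p$, and the set of positive flats.
\end{rem}

We now allow unmarked hyperplanes.

\begin{prop}\label{prop:boundary}
The following hold.
\begin{enumerate}
\item The restriction map $A\to A_\sigma$ is surjective.
\item Let $S\in\sigma$. If $\lambda_S\ne0$, then $(A_\sigma,\mu(\bl))$ is acyclic. If $t_S\ne1$, then $\NN^*(D_\sigma;\LL_\bt)=0$.
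\item Restriction gives an isomorphism $\NN^*(D_+;\LL)\to\varinjlim_\epsilon H^*(M_\epsilon;\LL)$.
\item $H^q(B^{\bullet,a}(\nu),d)=0$ for $q\ge s$.
\end{enumerate}
\end{prop}

\begin{proof}
The map in (3) is defined because $1/f_\nu$ is bounded outside any neighborhood of $D_+$ in the compact space $Y$. We argue by induction on the number of unmarked hyperplanes.

Suppose there are none. The cohomology of $U_\sigma$ is generated by the classes of ratios of coordinates, so \eqref{eq:initial} gives (1). If $S\in\sigma$, then $U_\sigma$ is the product of the subgroup $\gamma_S\cong\C^*$ and another space. On this factor $\omega_\bl$ has period $\lambda_S$ and $\LL_\bt$ has monodromy $t_S$. The K\"unneth formula gives (2).

For (3), let $\iota_\epsilon:U_\epsilon\to\overline U$ be the inclusion of the sublevel set, and consider the map $R\iota_*\LL\to\varinjlim R\iota_{\epsilon*}\LL$. Off $D_+$, the function $|f_\nu|$ is locally bounded away from zero, so the stalks of the target vanish. Near a point of $\overline U\cap D_+$, choose coordinates in which the boundary is $z_1\cdots z_r=0$ and $f_\nu$ is a unit times $\prod z_j^{n_j}$. Some $n_j$ is positive, and the unit may be absorbed into that coordinate. If $P$ is a small polydisk, then $P\cap U_\epsilon$ is cut out of $P\cap U$ by the inequality $\sum n_j\log|z_j|<\log\epsilon$. In the variables $\log|z_j|$, the solutions form a nonempty convex set. So $P\cap U_\epsilon\hookrightarrow P\cap U$ is a homotopy equivalence, and our map is an isomorphism on stalks along $D_+$. Its target is therefore the restriction of $R\iota_*\LL$ to $D_+$. Since cohomology on the compact space $\overline U$ commutes with direct limits, (3) follows.

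In (4) only $q=s$ is at issue. If $W\ne\C^J$, there is no chain of $s$ proper nonempty flats, and $B^{s,a}(\nu)=0$. If $W=\C^J$, then every $A_\sigma$ equals $H^*(T)$, and the group in question is $\widetilde H^{s-1}(\Delta_+)\otimes H^a(T)$, where $\Delta_+$ is the complex of chains of positive sets. A set and its complement are not both positive. So $\Delta_+$ is a proper subcomplex of the $(s-1)$-sphere, and this group vanishes.

Now let $H$ be an unmarked hyperplane. Let $M'$ be the complement of the other hyperplanes, and let $M''=M'\cap H$, equipped with the restricted forms. Both have fewer unmarked hyperplanes than $M$. Over each open subset of $Y$ there is a Gysin sequence relating $M'$, $M$ and $M''$. It is natural in the open set, and linear over $H^*(T)$ up to sign. In the limit we obtain exact sequences
\[
\cdots\to\NN^a_{M'}(Z;\LL)\to\NN^a_{M}(Z;\LL)\to\NN^{a-1}_{M''}(Z;\LL)\to\cdots,
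\]
and similar sequences for the sublevel sets. These yield (3) and the second half of (2).

For $Z=Y$ and constant coefficients, the Gysin sequence breaks into the short exact sequences of deletion and restriction. In particular $A\to A''$ is onto. By (1) for $M''$, so is $A_\sigma\to A''_\sigma$. We therefore have exact sequences
\[
0\to (A'_\sigma)^a\to A^a_\sigma\to (A''_\sigma)^{a-1}\to0,
\]
compatible with restriction and, up to sign, with $\mu(\bl)$. These yield (1), (4) and the first half of (2).
\end{proof}

\subsection{Two Comparisons}
We return to the arrangement $\A$. Suppose that the forms $f_0,\dots,f_N$ have coefficients in a subfield $K\subseteq\C$, and set
\[
\kappa=[K(e^{2\pi i/p}):K].
\]
If $K=\Q$, then $\kappa=p-1$.

\begin{thm}\label{thm:generic}
If $\kappa\ge\min(k+1,s-1)$, then $b^k(\xi^\nu)=h^k_J(\nu)$ for all but finitely many $\xi\in\kk^*$.
\end{thm}

\begin{proof}
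By Lemma~\ref{lem:rel}, we must show that $\dim H^k(M,M_\epsilon;\kk)=h^k_J(\nu)$. For this we may use coefficients $\F_p$. The closed cover of $D_+$ by the positive divisors gives a Mayer-Vietoris spectral sequence
\[
E_1^{q,a}=B^{q,a}(\nu)\ \Longrightarrow\ \mathbb H^{q+a}(Y,D_+;R\pi_*\F_p),\qquad d_1=d.
\]
By Proposition~\ref{prop:boundary}(3) and the long exact sequences of the two pairs, the abutment has the same dimensions as $H^*(M,M_\epsilon;\F_p)$. So it suffices to show that $d_r$ vanishes on $E_r^{q,a}$ whenever $r\ge2$ and $q+a\le k$.

The varieties $M$, $Y$, $D_S$ and the map $\pi$ are defined over $K$. Artin's comparison theorem \cite[Exp.~XVI]{SGA} identifies the classical and \'etale higher direct images of constructible torsion sheaves under morphisms of complex varieties. Our spectral sequence is thus isomorphic to its \'etale version over $\overline K$, on which $\operatorname{Gal}(\overline K/K)$ acts. Let $\chi$ be the mod $p$ cyclotomic character, which has order $\kappa$. The Kummer classes of the functions $f_i/f_0$ are Galois invariant, so the group acts on $H^1(M;\F_p)$ by the scalar $\chi^{-1}$. Since $A$ is generated in degree one, Proposition~\ref{prop:boundary}(1) shows that it acts on $E_1^{q,a}$, and hence on $E_r^{q,a}$, by $\chi^{-a}$.

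Suppose that $d_r:E_r^{q,a}\to E_r^{q+r,a-r+1}$ is nonzero, with $r\ge2$ and $q+a\le k$. Equivariance gives $\chi^{r-1}=1$, so $\kappa\le r-1$. The target is nonzero, so $r-1\le a\le k$, and $q+r\le s-1$ by Proposition~\ref{prop:boundary}(4). Hence $\kappa\le\min(k,s-2)$, contrary to hypothesis.
\end{proof}

\begin{prop}\label{prop:upper}
If $\lambda_S\ne0$ for every $S\subset J$ with $\nu_S>0$, then $\beta^k(\bl)\le h^k_J(\nu)$.
\end{prop}

\begin{proof}
Consider the double complex $(B^{\bullet,\bullet}(\nu),d,\mu(\bl))$. By Proposition~\ref{prop:boundary}(2), its columns with $q>0$ are acyclic, so its total cohomology is $H^*(A,\mu(\bl))$. Taking cohomology first with respect to $d$ gives the bound.
\end{proof}

\section{Tangent Cones and Resonant Varieties}\label{sec:cones}

\begin{thm}\label{thm:main}
Let $\kk$ be algebraically closed of characteristic $p>0$, and let $s\ge1$. The following are equivalent.
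\begin{enumerate}
\item $p\notin\PP(s)$.
\item For every arrangement defined over $\Q$, all $k$ and $m$, and every $\bl$ whose support has at most $s+1$ elements,
\[
\bl\in\RR^m_k\iff\bl\in\TC_\bone(\Sigma^k_m).
\]
\item The equivalence in {\em(2)} holds for the essential braid arrangement on $s+2$ strands, in degree $k=s-1$.
\end{enumerate}
\end{thm}

Clearly (2) implies (3). That (3) implies (1) is Theorem~\ref{thm:fail} below. We deduce the remaining implication from a statement valid over any field of definition.

A direct summand $V$ of $\Z^N$ determines a subtorus $G_V=V\otimes\kk^*$ of $(\kk^*)^N$, with tangent space $V\otimes\kk$. The union of the subgroups $\{\xi^\nu\}$, $\nu\in V$, is Zariski dense in $G_V$, since finitely many distinct characters remain distinct on a general such subgroup.

\begin{prop}\label{prop:lift}
Let $\bl\in\RR^m_k$ have support $J$, with $|J|=s+1\ge2$. Let $V$ be the group of $\nu\in\Z^N$ with support in $J$ such that $\nu_S=0$ whenever $\lambda_S=0$. If $\bl\in V\otimes\kk$ and $\kappa\ge\min(k+1,s-1)$, then $G_V\subseteq\Sigma^k_m$. In particular, $\bl\in\TC_\bone(\Sigma^k_m)$.
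\end{prop}

\begin{proof}
Let $\nu\in V$. If $\nu_S>0$, then $\lambda_S\ne0$. By Theorem~\ref{thm:generic} and Proposition~\ref{prop:upper},
\[
b^k(\xi^\nu)=h^k_J(\nu)\ge\beta^k(\bl)\ge m
\]
for all but finitely many $\xi$. The closed set $\Sigma^k_m$ therefore contains every one-parameter subgroup of $G_V$, and so contains $G_V$.
\end{proof}

\subsection{Proof that (1) implies (2)}
By Lemma~\ref{lem:arc}, we need only show that $\bl\in\RR^m_k$ lies in the tangent cone. This is clear for $\bl=0$. Otherwise, decreasing $s$ if necessary, we may assume that the support $J$ has exactly $s+1$ elements. We verify the two hypotheses of Proposition~\ref{prop:lift}.

The $(p+1)\times(p+1)$ matrix with zeros on the diagonal and ones elsewhere has determinant $\pm p$. So $p\notin\PP(s)$ forces $p\ge s$, that is, $\kappa\ge s-1$.

Fix $i\in J$. Omitting the $i$-th coordinate identifies the integer weight vectors supported in $J$ with $\Z^s$. Since $\nu_S=-\nu_{J\setminus S}$, the group $V$ is defined by the equations $\nu_S=0$ with $S\subseteq J\setminus\{i\}$ and $\lambda_S=0$. It is thus the kernel of a matrix $Q$ of zeros and ones with $s$ columns. No nonzero minor of $Q$ is divisible by $p$, so $Q$ has the same rank over $\Q$ and over $\kk$. Hence its kernel over $\kk$, which contains $\bl$, is $V\otimes\kk$. \qed

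\begin{cor}\label{cor:all}
Let $\A$ be an arrangement of $N$ hyperplanes defined over $\Q$. If $p\notin\PP(N)$, and in particular if $p>2^{-N}(N+1)^{(N+1)/2}$, then $\TC_\bone(\Sigma^k_m)=\RR^m_k$ for all $k$ and $m$.
\end{cor}

\begin{proof}
Take $s=N$. The numerical bound is Hadamard's inequality for matrices of zeros and ones.
\end{proof}

The same proofs apply with $\Q$ replaced by any field for which $\kappa=p-1$, for instance a number field in which $p$ is unramified.

\subsection{A Formula for the Tangent Cone}
When \eqref{eq:TC} fails, its left side may still be computed from the combinatorial invariants $h^k(\nu)$ of Remark~\ref{rem:comb}. For $\nu\in\Z^N$, set
\[
V(\nu)=\{\nu'\in\Z^N\mid \nu'_S=0\text{ whenever }\nu_S=0\}.
\]
There are only finitely many such groups.

\begin{thm}\label{thm:formula}
Suppose $\kappa>k$, as is the case if $\A$ is defined over $\Q$ and $p>k+1$. Then for every $m$,
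\[
\TC_\bone(\Sigma^k_m)=\bigcup_{h^k(\nu)\ge m}V(\nu)\otimes\kk .
\]
\end{thm}

\begin{proof}
Take $J=[0,N]$. Let $\bt$ be an arc in $\Sigma^k_m$, and let $V$ be the group of $\nu\in\Z^N$ such that $\nu_S=0$ whenever $t_S=1$. We claim that $\bt$ is an arc in $G_V$, and that $G_V\subseteq\Sigma^k_m$.

If a character is trivial on $G_V$, then a positive power of it lies in the group generated by the characters indexed by the sets $S$ with $t_S=1$. Its value at $\bt$ is therefore a torsion element of $1+\tau\OO$, so equals $1$. This proves the first claim. Now let $F$ be an algebraic closure of $\kk((\tau))$, and let $\nu\in V$. Each positive set $S$ has $t_S\neq1$. By Proposition~\ref{prop:boundary}(2),(3) and Mayer-Vietoris, $H^*(M_\epsilon;\LL_\bt)=0$. Lemma~\ref{lem:rel} then gives $b^k(\bt\xi^\nu)=b^k(\bt)\ge m$ for all but finitely many $\xi\in F^*$. By density, $\bt\, G_V=G_V$ lies in $\Sigma^k_m$ over $F$, and hence over $\kk$. This proves the second claim.

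Choose $\nu\in V$ with $\nu_S\ne0$ for every $S$ for which this linear form is not identically zero on $V$. Then $V(\nu)=V$, and $h^k(\nu)\ge m$ by Theorem~\ref{thm:generic}. Any leading term of $\bt$ lies in $V\otimes\kk$. This gives the inclusion $\subseteq$.

Conversely, suppose $h^k(\nu)\ge m$. By Theorem~\ref{thm:generic}, $\bt=(1+\tau)^\nu$ is an arc in $\Sigma^k_m$. The associated group $V$ is $V(\nu)$, so $G_{V(\nu)}\subseteq\Sigma^k_m$.
\end{proof}

\section{Discriminantal Arrangements}\label{sec:discr}

Fix distinct rational numbers $x_1,\dots,x_\ell$, with $\ell\ge1$. The discriminantal arrangement $\A_{n,\ell}$ lies in $\C^{n-\ell}$, with coordinates $x_{\ell+1},\dots,x_n$. Its hyperplanes $H_{i,j}$ have equations $x_i=x_j$, where $i<j$ and $j>\ell$. Other choices of the fixed points give homeomorphic complements. For $\ell=1$ we obtain the essential braid arrangement on $n$ strands.

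\begin{thm}\label{thm:fail}
Let $p\in\PP(s)$ and $n-\ell\ge s+1$. For the arrangement $\A_{n,\ell}$, there exist $m$ and a vector $\bl\in\RR^m_{s-1}$, with support of size at most $s+1$, which does not lie in $\TC_\bone(\Sigma^{s-1}_m)$.
\end{thm}

We detect the failure by restricting cohomology classes to tori.

\begin{lem}\label{lem:torus}
Let $\mathbb T$ be a product of circles with coordinates $u_a$. Consider a rank one local system of $\OO$-modules on $\mathbb T$, with monodromy $\rho_a\in1+\tau\OO$ along the $a$-th circle. Suppose that $\prod_{a\in I}[u_a]$ is the reduction modulo $\tau$ of a class with these coefficients. Then for every $j\notin I$, the element $\rho_j-1$ lies in the ideal $\tau\cdot(\rho_a-1\mid a\in I)$.
\end{lem}

\begin{proof}
The twisted cochain complex of $\mathbb T$ is the exterior algebra over $\OO$ on the $[u_a]$, with differential given by multiplication by $\sum(\rho_a-1)[u_a]$. In a cocycle lifting the given class, the monomial indexed by $I$ has a unit coefficient, and all other coefficients are divisible by $\tau$. The assertion expresses the vanishing of the coefficient indexed by $I\cup\{j\}$ in its coboundary.
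\end{proof}

\subsection{Proof of Theorem~\ref{thm:fail}}
Put $r=s+1$. Take a nonsingular $s\times s$ matrix of zeros and ones whose determinant is divisible by $p$. Its rows are the indicator vectors of nonempty sets $S_1,\dots,S_s\subseteq[1,s]$. Let $Q$ be the $r\times r$ matrix whose rows are the indicator vectors of $S_1,\dots,S_s$ and $[1,r]$. It has the same determinant. So its columns are distinct, and any two elements of $[1,r]$ are separated by one of $S_1,\dots,S_s$. Choose $w\ne0$ in $\F_p^r$ with $Qw=0$.

We may assume that $x_1=0$, and that the other fixed points lie outside the disk of radius $5$. Denote $r$ of the coordinates by $y_1,\dots,y_r$. Let $\bl$ give weight $w_a$ to the hyperplane $y_a=0$, and weight zero to all other hyperplanes. The weight at infinity is also zero, so the support of $\bl$ has at most $r$ elements. Put $m=\beta^{s-1}(\bl)$.

Suppose that $\bl$ is the leading term of an arc $\bt$ in $\Sigma^{s-1}_m$. Write $t_a$ and $t_{a,b}$ for the coordinates of $\bt$ at the hyperplanes $y_a=0$ and $y_a=y_b$. Let $S$ be one of $S_1,\dots,S_s$, let $S'=[1,r]\setminus S$, and choose $i\in S$ and $j\in S'$. Consider the class
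\[
\alpha=\prod_{a\in S\setminus\{i\}}[y_a/y_i-1]\prod_{b\in S'\setminus\{j\}}[y_b/y_j-1]\ \in A^{s-1}.
\]
Since $w$ sums to zero on $S$ and on $S'$, we have
\[
\omega_\bl=\sum_{a\in S\setminus\{i\}}w_a[y_a/y_i]+\sum_{b\in S'\setminus\{j\}}w_b[y_b/y_j].
\]
For any map $g$ to $\C\setminus\{0,1\}$, the product $[g][g-1]$ is zero. Hence $\omega_\bl\alpha=0$. By Lemma~\ref{lem:arc} and the choice of $m$, the class $\alpha$ lifts to $H^{s-1}(M;\OO_\bt)$.

We restrict $\alpha$ to two tori in $M$. On both, the coordinates other than the $y_a$ are held at distinct points outside the disk of radius $5$, away from the fixed points. Choose distinct numbers $\eta_a\in(0,\tfrac12)$ for $a\ne i$, with $\eta_j$ the smallest, and let the $u_a$ range over the unit circle.

The first torus is given by
\[
y_i=1,\qquad y_a=1+\eta_au_a\quad(a\ne i).
\]
Here every $[y_a]$ vanishes, $[y_a-y_i]=[u_a]$, and $[y_a-y_b]=[u_a]$ if $\eta_a>\eta_b$. So $\alpha$ restricts to $\pm\prod_{a\ne i,j}[u_a]$. Each $\rho_a$ is a product of coordinates $t_{a,b}$, and $\rho_j=t_{i,j}$. Let $\mathfrak a\subset\OO$ be the ideal generated by all $t_{a,b}-1$. Lemma~\ref{lem:torus} gives $t_{i,j}-1\in\tau\mathfrak a$. Every pair $\{i,j\}$ arises for some choice of $S$, so $\mathfrak a=\tau\mathfrak a$. Thus $\mathfrak a=0$, and all $t_{a,b}$ equal $1$.

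The second torus is given by
\[
y_i=u_i,\quad y_j=3u_j,\quad y_a=y_i(1+\eta_au_a),\quad y_b=y_j(1+\eta_bu_b),
\]
for $a\in S\setminus\{i\}$ and $b\in S'\setminus\{j\}$. Again $\alpha$ restricts to $\pm\prod_{a\ne i,j}[u_a]$. Since all $t_{a,b}$ equal $1$, we now have
\[
\rho_i=\prod_{a\in S}t_a,\qquad \rho_j=\prod_{b\in S'}t_b,\qquad \rho_a=1\quad(a\ne i,j).
\]
Lemma~\ref{lem:torus} gives $\rho_i=\rho_j=1$.

So the monomial in $t_1,\dots,t_r$ defined by each row of $Q$ equals $1$. It follows that $t_a^{\det Q}=1$, and hence that $t_a=1$, for all $a$. This contradicts $w\ne0$. The proofs of Theorems~\ref{thm:fail} and~\ref{thm:main} are complete. \qed

\subsection{Supports of Resonant Weights}
To apply Theorem~\ref{thm:main} in a fixed degree, we bound the support of a resonant weight vector on $\A_{n,\ell}$. Call an index $j>\ell$ {\em active} if some hyperplane involving $x_j$ has nonzero weight.

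\begin{prop}\label{prop:active}
If $\beta^k(\bl)\ne0$, then at most $6k$ indices are active.
\end{prop}

\begin{proof}
Let $\Gamma$ be the graph on $[\ell+1,n]$ whose edges are the pairs $\{i,j\}$ with $\lambda_{i,j}\ne0$. The vertices missed by a maximal matching span no edge. So it suffices to show that $\beta^k(\bl)=0$ in each of the following two cases.

{\em Case 1: $\Gamma$ has a matching with more than $2k$ edges.}
Let $\Delta(G)$ be the simplicial complex of matchings of a graph $G$. We use an estimate of the kind introduced in \cite{AH}: if $G$ has a matching with more than $2q$ edges, then $\widetilde H^{q-1}(\Delta(G))=0$. This is trivial for $q<0$. If $q\ge0$ and $G$ has no edge outside the given matching, then $\Delta(G)$ is a nonempty simplex. Otherwise, let $e$ be such an edge, and let $G'$ be obtained from $G$ by removing the two endpoints of $e$. This destroys at most two edges of the matching. The estimate follows by induction from the exact sequence
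\[
\widetilde H^{q-2}(\Delta(G'))\to\widetilde H^{q-1}(\Delta(G))\to\widetilde H^{q-1}(\Delta(G-e)).
\]

Now recall the Brieskorn decomposition $A=\bigoplus_XA_X$, where $X$ runs over the nonempty intersections of hyperplanes and $A_X$ lies in degree $\codim X$. Each $X$ corresponds to a partition of $[1,n]$. Call $X$ compatible with a matching $\sigma$ of $\Gamma$ if every edge of $\sigma$ is a union of blocks. The summands $A_X$ with $X$ not compatible form an ideal. The quotient $A[\sigma]$ is the Orlik-Solomon algebra of the compatible hyperplanes. For each $\{i,j\}\in\sigma$, it has the exterior algebra on the generator of $H_{i,j}$ as a tensor factor. Hence $(A[\sigma],\mu(\bl))$ is acyclic for $\sigma\ne\emptyset$. The argument of Proposition~\ref{prop:upper}, applied to the double complex $\bigoplus_\sigma A[\sigma]$, gives
\[
\beta^k(\bl)\le\sum_X\dim A_X\cdot\dim\widetilde H^{k-\codim X-1}(\Delta_X),
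\]
where $\Delta_X$ is the complex of matchings with which $X$ is compatible.

If some block of $X$ is an edge of $\Gamma$, then $\Delta_X$ is a cone. Otherwise $\Delta_X=\Delta(G)$, where $G$ is the subgraph of $\Gamma$ induced on the singleton blocks. The other blocks contain at most $2\codim X$ indices in all, so $G$ has a matching with more than $2(k-\codim X)$ edges. Thus every term of the sum vanishes.

{\em Case 2: some set $I$ of more than $2k$ active indices spans no edge of $\Gamma$.}
Renumber so that $I=[n'+1,n]$. The {\bf nbc}-basis, see \cite[Proposition 1.3]{C}, shows that $A$ is free over the subalgebra $A(\A_{n',\ell})$, and that killing the generators of this subalgebra leaves $A(\A_{n,n'})$. Filter $A$ by degree in the subalgebra. The graded pieces are sums of copies of the complex $A(\A_{n,n'})$, with the induced weights, shifted upward. So it suffices to show that this complex is exact in degrees at most $k$.

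Its weights vanish on the hyperplanes $H_{i,j}$ with $i,j\in I$. For each $j\in I$, the remaining weights form a nonzero vector $v_j=(\lambda_{1,j},\dots,\lambda_{n',j})$. More generally, retain only some of the hyperplanes $H_{i,j}$ with $i,j\in I$, and allow arbitrary vectors $v_j$, of which $c$ are nonzero. We claim that the cohomology vanishes in every degree $a<c/2$. If none of these hyperplanes is retained, the K\"unneth formula gives vanishing below degree $c$. Otherwise, apply the exact sequence of deletion and restriction to one of them, say $H_{i,j}$. It is a sequence of complexes because $\lambda_{i,j}=0$. The restriction is an arrangement of the same kind, with $v_i$ and $v_j$ replaced by $v_i+v_j$. It has at least $c-2$ nonzero vectors, and it contributes its cohomology in degree $a-1<(c-2)/2$. The claim follows by induction on the number of retained hyperplanes.
\end{proof}

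\begin{cor}\label{cor:discr}
For $k\ge1$, let $\mathcal E_k(n,\ell)$ be the set of primes $p$ for which $\TC_\bone(\Sigma^k_m)\ne\RR^m_k$ for the arrangement $\A_{n,\ell}$ and some $m$. Then
\[
\mathcal E_k(n,\ell)\subseteq\PP\bigl(6k(3k+\ell)\bigr)\quad\text{for all $n$},
\]
and $\PP(k+1)\subseteq\mathcal E_k(n,\ell)$ whenever $n\ge\ell+k+2$.
\end{cor}

\begin{proof}
Let $m\ge1$. By Proposition~\ref{prop:active}, a vector in $\RR^m_k$ has at most $\binom{6k}2+6k\ell+1$ nonzero weights, including the one at infinity. Apply Theorems~\ref{thm:main} and~\ref{thm:fail}.
\end{proof}

\begin{rem}
Shah \cite{Sh} has shown that, for an absolute constant $c>0$, every positive integer up to $c\,2^s/s$ is the determinant of an $s\times s$ matrix of zeros and ones. So for the pure braid group on $n\ge k+3$ strands, the tangent cone theorem in degree $k$ fails for all primes up to $c\,2^{k+1}/(k+1)$. By Hadamard's inequality, it holds for all primes beyond a bound $\exp(O(k^2\log k))$ which is independent of $n$.

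Theorem~\ref{thm:main} is sharp in terms of the size of the support, but we have not determined the individual sets $\mathcal E_k(n,\ell)$. Nor do we know whether the hypothesis on $\kappa$ can be removed from Proposition~\ref{prop:lift} or Theorem~\ref{thm:formula}.
\end{rem}

\begin{thebibliography}{IKMZ}

\bibitem[AB]{AB} K.~Adiprasito, A.~Bj\"orner, {\em Morse theory and Lefschetz properties on smooth tropical varieties}, arXiv:1401.7301.

\bibitem[AH]{AH} R.~Aharoni, P.~Haxell, {\em Hall's theorem for hypergraphs}, J. Graph Theory {\bf 35} (2000), 83--88.

\bibitem[AK]{AK} F.~Ardila, C.~Klivans, {\em The Bergman complex of a matroid and phylogenetic trees}, J. Combin. Theory Ser. B {\bf 96} (2006), 38--49.

\bibitem[BW]{BW} N.~Budur, B.~Wang, {\em Cohomology jump loci of differential graded Lie algebras}, Compos. Math. {\bf 151} (2015), 1499--1528.

\bibitem[CH]{CH} J.~Cirici, G.~Horel, {\em \'Etale cohomology, purity and formality with torsion coefficients}, J. Topol. {\bf 15} (2022), 2270--2297.

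\bibitem[C]{C} D.~Cohen, {\em On the cohomology of discriminantal arrangements and Orlik-Solomon algebras}, in: Arrangements---Tokyo 1998, Adv. Stud. Pure Math. {\bf 27}, 2000, 27--49.

\bibitem[CO]{CO} D.~Cohen, P.~Orlik, {\em Arrangements and local systems}, Math. Res. Lett. {\bf 7} (2000), 299--316.

\bibitem[DCP]{DCP} C.~De Concini, C.~Procesi, {\em Wonderful models of subspace arrangements}, Selecta Math. {\bf 1} (1995), 459--494.

\bibitem[DP1]{DP1} A.~Dimca, S.~Papadima, {\em Hypersurface complements, Milnor fibers and higher homotopy groups of arrangements}, Ann. of Math. {\bf 158} (2003), 473--507.

\bibitem[DP2]{DP2} A.~Dimca, S.~Papadima, {\em Non-abelian cohomology jump loci from an analytic viewpoint}, Commun. Contemp. Math. {\bf 16} (2014), 1350025.

\bibitem[F]{F} M.~Falk, {\em Resonance varieties over fields of positive characteristic}, Int. Math. Res. Not. (2007); arXiv:math/0611008.

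\bibitem[IKMZ]{IKMZ} I.~Itenberg, L.~Katzarkov, G.~Mikhalkin, I.~Zharkov, {\em Tropical homology}, Math. Ann. {\bf 374} (2019), 963--1006.

\bibitem[K]{K} N.~Katz, {\em Convolution and Equidistribution}, Ann. of Math. Stud. {\bf 180}, Princeton Univ. Press, 2012.

\bibitem[KP]{KP} T.~Kohno, A.~Pajitnov, {\em Circle-valued Morse theory for complex hyperplane arrangements}, Forum Math. {\bf 27} (2015); arXiv:1101.0437.

\bibitem[L]{L} A.~Libgober, {\em First order deformations for rank one local systems with a non-vanishing cohomology}, Topology Appl. {\bf 118} (2002), 159--168.

\bibitem[MS]{MS} D.~Matei, A.~Suciu, {\em Hall invariants, homology of subgroups, and characteristic varieties}, Int. Math. Res. Not. (2002), 465--503.

\bibitem[OT]{OT} P.~Orlik, H.~Terao, {\em Arrangements of Hyperplanes}, Grundlehren Math. Wiss. {\bf 300}, Springer, 1992.

\bibitem[PS]{PS} S.~Papadima, A.~Suciu, {\em The spectral sequence of an equivariant chain complex and homology with local coefficients}, Trans. Amer. Math. Soc. {\bf 362} (2010), 2685--2721.

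\bibitem[R]{R} R.~Randell, {\em Morse theory, Milnor fibers and minimality of hyperplane arrangements}, Proc. Amer. Math. Soc. {\bf 130} (2002), 2737--2743.

\bibitem[SGA4]{SGA} M.~Artin, A.~Grothendieck, J.-L.~Verdier, {\em Th\'eorie des topos et cohomologie \'etale des sch\'emas}, Tome 3, Lecture Notes in Math. {\bf 305}, Springer, 1973.

\bibitem[Sh]{Sh} R.~Shah, {\em Determinants of binary matrices achieve every integral value up to $\Omega(2^n/n)$}, arXiv:2006.04701.

\bibitem[Su]{Su} A.~Suciu, {\em Hyperplane arrangements and Milnor fibrations}, Ann. Fac. Sci. Toulouse Math. {\bf 23} (2014), 417--481.

\bibitem[T]{T} J.~Tevelev, {\em Compactifications of subvarieties of tori}, Amer. J. Math. {\bf 129} (2007), 1087--1104.

\bibitem[V]{V} J.-L.~Verdier, {\em Stratifications de Whitney et th\'eor\`eme de Bertini-Sard}, Invent. Math. {\bf 36} (1976), 295--312.

\bibitem[Z]{Z} I.~Zharkov, {\em The Orlik-Solomon algebra and the Bergman fan of a matroid}, J. G\"okova Geom. Topol. {\bf 7} (2013), 25--31.

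\end{thebibliography}

\end{document}
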